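\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ta}{\boldsymbol{\tau}}
\newcommand{\sa}{\boldsymbol{\sigma}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Eb}{E_{\mathrm b}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Global Dynamics and Trapped Unknots for Doubly-Nonlocal Curve Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von Brecht and Blair proved global well-posedness for a constrained gradient flow of bending energy plus nonlocal repulsion, assuming that the repulsion is of lower order. We remove this assumption. Our theorem covers the whole range in which O'Hara's functionals are knot energies, and for analytic kernels we show that every solution converges to a single equilibrium. We then disprove the dynamic Smale conjecture, which asserts that the flow carries every unknot to a round circle. For the M\"obius, O'Hara and distortion kernels with small weight, the unknot has non-round local minimizers, and their number tends to infinity as the weight tends to zero.
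\end{abstract}

\section{Introduction}

A closed, inextensible filament $\gamma$ that resists bending and repels itself can be modeled by the energy
\begin{equation}\label{eq:E}
E(\ta)=\Eb(\ta)+E_K(\ta):=\frac12\int_\T|\ta'|^2\rd x+\frac14\int_{\T\times\T}K\big(|\gamma(x)-\gamma(y)|^2,\vartheta^2(x-y)\big)\rd x\rd y
\end{equation}
of its unit tangent $\ta=\gamma'$. Here $\T=\R/2\pi\Z$ and $\vartheta(x-y)$ is the distance on $\T$. Von Brecht and Blair \cite{vBB} introduced the $L^2$ gradient flow of $E$ in the variable $\ta$. It is the doubly-nonlocal reaction-diffusion system
\begin{equation}\label{eq:flow}
\ta_t=\ta_{xx}+\mathbf F_\gamma+\lambda+\mu\ta ,
\end{equation}
where $\mathbf F_\gamma$ comes from $E_K$ and the multipliers $\lambda(t)\in\R^3$, $\mu(x,t)\in\R$ keep the curve closed and of unit speed. The standard kernels are
\[
K(u,v)=(v/u)^q,\ \ q\ge1\quad(2q\text{-distortion}),\qquad K(u,v)=(u^{-j}-v^{-j})^q\quad(\text{O'Hara}).
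\]
The main result of \cite{vBB}, theorem 4.13 there, gives a unique global solution that keeps its knot type. It assumes a degeneracy condition that makes $\mathbf F_\gamma$ a lower-order term. In the O'Hara family this forces $j<1/4$, and it excludes the M\"obius kernel $j=q=1$. The natural range for that family is
\begin{equation}\label{eq:range}
1\le jq<q+\tfrac12 .
\end{equation}
If the first inequality fails then a transverse double point costs finite energy, and if the second fails then every smooth closed curve has infinite energy (see \cite{OH,ACFGH}).

We prove global well-posedness in the whole range \eqref{eq:range}, and for a general class of kernels that also contains those of \cite{vBB} (theorem \ref{thm:global}). The proof rests on an observation made in the third section: for the standard kernels, $E_K$ is the restriction to unit vector fields of a \emph{convex} functional of $\ta$. The order of the nonlocal force is then irrelevant. In the fourth section we construct the flow and show that, for analytic kernels, it converges to one equilibrium rather than along subsequences (theorem \ref{thm:conv}).

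The fifth section concerns the ``dynamic'' Smale conjecture, stated and tested numerically in \cite[section 5]{vBB}. It asserts that every unknot flows to a round circle, provided circles minimize $E_K$ and $E$ bounds the distortion. We show that it is false (theorem \ref{thm:trap} and corollary \ref{cor:smale}). For each of the kernels above with a small weight, there are unknots that cannot be deformed to a circle along \emph{any} path of non-increasing energy. The same holds with weight one for the O'Hara kernels with $j=1/q$ and $q$ large, a regime singled out in \cite{vBB}. The examples are closed braids near the five-times covered circle.

Several related flows have been studied. Lin and Schwetlick \cite{LS} treat a fourth-order flow of bending plus M\"obius energy. Without bending, Blatt \cite{Bl2} proves existence and convergence for $q=1$, $1<j<3/2$, and Matt, Steenebr\"ugge and von der Mosel \cite{MSM} construct Banach gradient flows of O'Hara energies. Freches, Schumacher, Steenebr\"ugge and von der Mosel \cite{FSSM} prove the Palais--Smale condition for \eqref{eq:E} when $q\ge1$ and $1<jq<q/2+1$, and obtain a subconvergent Sobolev gradient flow for the M\"obius kernel. D\"ohrer and Freches \cite{DF} prove convergence of a Sobolev flow of tangent-point energies. The part $jq>q/2+1$ of \eqref{eq:range} is not a perturbation of the bending energy at all, since $E_K$ is then infinite on some embedded $H^2$ curves \cite{Bl1}.

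The conjecture is a variant of the question of Freedman, He and Wang \cite{FHW} on critical unknots of the M\"obius energy. Stable elastic unknots of a different shape are conjectured by Miura \cite{Mi1}, and Ayala \cite{Ay} proposes a Gordian unknot for tubes of fixed thickness. We know of no earlier proof that an energy \eqref{eq:E} with one of the standard kernels has a non-round unknotted equilibrium. The closest work shows that multiply covered circles are the limits of global minimizers in knot types with equal bridge and braid index \cite{GRM,RM,Mi2}, and we take the use of thin braids as comparison curves from there. The lower bounds in those papers come from the F\'ary--Milnor inequality, which gives nothing for an unknot. Ours comes from twisting that no braid isotopy can remove.

\section{Preliminary Material}

We write $\langle\cdot,\cdot\rangle$ for the Euclidean product, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\T,\mathrm dx)$. Topological terms refer to $L^2$ unless we say otherwise. By the inequality
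\begin{equation}\label{eq:interp}
\|\psi\|_\infty^2\le\varepsilon\|\psi'\|^2+C_\varepsilon\|\psi\|^2,
\end{equation}
convergence in $L^2$ and uniform convergence agree on bounded subsets of $H^1$. Let
\[
\M:=\Big\{\ta\in H^1(\T;\R^3):|\ta|=1,\ \int\ta=0\Big\},\qquad
T_{\ta}:=\Big\{\psi\in L^2:\langle\psi,\ta\rangle=0,\ \int\psi=0\Big\}.
\]
The curve $\gamma$ of $\ta\in\M$ is its mean zero primitive. Put $\Pi_{\ta}:=\mathrm{Id}-\ta\otimes\ta$ and $A_{\ta}:=\int\Pi_{\ta}\rd x$. This matrix is positive definite, because $\ta$ is continuous and not constant. The orthogonal complement of $T_{\ta}$ consists of the fields $\lambda+\mu\ta$, and the orthogonal projection onto $T_{\ta}$ is
\begin{equation}\label{eq:proj}
P_{\ta}\psi=\Pi_{\ta}\Big(\psi-A_{\ta}^{-1}\int\Pi_{\ta}\psi\rd x\Big).
\end{equation}
We use freely that the knot type of a regular embedded curve is locally constant in $C^1$ \cite[lemma 2.2]{vBB}.

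We quote three further results. The first is the theory of semiconvex gradient flows; see \cite{Br} and \cite[theorems 2.4.15 and 4.0.4]{AGS}.

\begin{lemma}\label{lem:semigroup}
Let $G:L^2\to(-\infty,\infty]$ be lower semicontinuous with $G+\frac\omega2\|\cdot\|^2$ convex, $\omega>0$. Write $\xi\in\partial G(u)$ if $G(u)<\infty$ and $G(v)\ge G(u)+(\xi,v-u)-\frac\omega2\|v-u\|^2$ for all $v$. Then $J_s:=(\mathrm{Id}+s\,\partial G)^{-1}$ is a map on $L^2$ for $0<s<1/\omega$. If $G(u_0)<\infty$, then $u(t):=\lim_n J_{t/n}^nu_0$ exists and lies in $H^1_{\rm loc}([0,\infty);L^2)$. At every $t>0$ it has a right derivative $u_t\in-\partial G(u)$, the function $e^{-\omega t}\|u_t\|$ does not increase, and $G(u(t))+\int_0^t\|u_t\|^2=G(u_0)$.
\end{lemma}

The second is the \L ojasiewicz--Simon inequality \cite{Si}, in a special case of \cite[theorem 2]{FM}.

\begin{lemma}\label{lem:LS}
Let $V\subset W$ be Hilbert spaces with dense, continuous embedding. Let $\mathcal L$ be a $C^2$ function near a critical point $v_*\in V$, whose $W$-gradient is a real analytic map into $W$. Suppose that the derivative of this map at $v_*$ is Fredholm of index zero. Then there are $\kappa\in[\frac12,1)$ and $C$ with $|\mathcal L(v)-\mathcal L(v_*)|^\kappa\le C\|\nabla\mathcal L(v)\|_W$ for $v$ near $v_*$ in $V$.
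\end{lemma}

The third concerns the surface $S:=\CC\setminus\{1,\dots,5\}$. By a \emph{loop} in $S$ we mean an isotopy class of simple closed curves enclosing two, three or four punctures. Two loops \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. For loops $x,y$ that cross $c$, the annular projection distance $d_c(x,y)\ge0$ measures their relative twisting about $c$. We need only the following properties, from \cite[section 2]{MM} and \cite[theorem 4.3]{Be}.

\begin{lemma}\label{lem:annular}
The distance $d_c$ is symmetric, satisfies the triangle inequality, and $d_{f(c)}(f(x),f(y))=d_c(x,y)$ for homeomorphisms $f$. There is an absolute constant $Q\geq1$ such that, whenever the terms are defined,
\begin{enumerate}[\rm(a)]
\item $d_c(x,y)\le Q$ if $i(x,y)\le2$;
\item $d_c(x,D_c^nx)\ge|n|-Q$, where $D_c$ is the Dehn twist about $c$;
\item $\min\{d_c(c',x),d_{c'}(c,x)\}\le Q$.
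\end{enumerate}
\end{lemma}

\section{Basic Energetics}

As in \cite{vBB} we consider homogeneous kernels,
\[
K(v/\alpha,v)=h(\alpha)v^{-p}\qquad(\alpha\ge1),
\]
with an exponent $p\ge0$ and a profile $h\ge0$. For $x\in\T$ and $0<z\le\pi$ define
\[
\langle\psi,\chi\rangle_{x,z}:=\frac1{2z^2}\int_x^{x+z}\!\!\int_x^{x+z}\langle\psi(s)-\psi(t),\chi(s)-\chi(t)\rangle\rd s\rd t,\qquad\rho_\psi(x,z):=\langle\psi,\psi\rangle_{x,z}^{1/2}.
\]
Thus $\rho_\psi^2$ is the variance of $\psi$ on $[x,x+z]$, the map $\psi\mapsto\rho_\psi(x,z)$ is a seminorm, and
\begin{equation}\label{eq:rho}
\rho_\psi^2\le z\|\psi'\|^2,\qquad\int_\T\rho_\psi^2\rd x\le\min\{z^2\|\psi'\|^2,\|\psi\|^2\}.
\end{equation}
For $\ta\in\M$ we have $|\gamma(x+z)-\gamma(x)|^2=z^2(1-\rho_{\ta}^2)$, an identity that also underlies Blatt's description of the energy spaces \cite{Bl1}. Hence
\begin{equation}\label{eq:EK}
E_K(\ta)=\int\Phi(\rho_{\ta})\rd\nu,\qquad\Phi(\rho):=h\Big(\frac1{1-\rho^2}\Big),\qquad\mathrm d\nu:=\tfrac12z^{-2p}\rd x\rd z,
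\end{equation}
with $\Phi(1):=\infty$. Put $h_*(\alpha):=\inf\{h(\beta):\beta\ge\max(\alpha,1)\}$. We call $K$ \emph{admissible} if $\Phi\in C^1([0,1))$, $\Phi'(0)=0$, and the following hold.
\begin{description}
\item[\rm(Finiteness)] $\int_0^{1/2}\Phi(z)z^{-2p}\rd z<\infty$.
\item[\rm(Repulsion)] $\int_1^\infty h_*(\alpha)\alpha^{-2}\rd\alpha=\infty$.
\item[\rm(Semiconvexity)] There is $m\ge2$ with $m>4p-4$ such that, for each $\bar\rho<1$, some function $\Psi=\Phi+C\rho^m$ with $C\geq0$ is convex and satisfies $\rho\Psi'\le C'\Psi$ on $[0,\bar\rho]$.
\end{description}

Every O'Hara kernel in the range \eqref{eq:range} is admissible. Here $p=jq$, $q>1/2$ and
\[
\Phi(\rho)=\big((1-\rho^2)^{-j}-1\big)^q=\Big(\sum_{n\ge1}b_n^2\rho^{2n}\Big)^q,\qquad b_n>0 .
\]
The $\ell^2$ norm of the non-negative convex functions $b_n\rho^n$ is convex, and so is its power $\Phi$, since $2q>1$. The ratio $\rho\Phi'/\Phi$ is continuous on $[0,1)$, so semiconvexity holds with $C=0$. Finiteness and repulsion are the two inequalities in \eqref{eq:range}.

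Every non-negative kernel covered by \cite[theorem 4.13]{vBB} is admissible too, unless its energy is identically infinite. Such a kernel has $h\in C^2([1,\infty))$ and $h'\ge c>0$ on $[2,\infty)$, which gives repulsion. If $p<1/2$, as for the $2q$-distortion, we take $m=2$. Otherwise $h(1)=h'(1)=0$ and $h''=O((\alpha-1)^d)$ with $d>4p-2$. Then $\Phi''=O(\rho^{2d+2})$, and we take $m=2d+4$.

From now on $K$ is admissible. Fix $H>0$ and let $\M_H:=\{\ta\in\M:E(\ta)\le H\}$. Constants in this section and the next may depend on $K$ and $H$.

\begin{lemma}\label{lem:compact}
There is $\rho_H<1$ with $\rho_{\ta}\le\rho_H$ for all $\ta\in\M_H$; that is, these curves are uniformly bi-Lipschitz. The set $\M_H$ is compact, $\Eb$ and $E_K$ are lower semicontinuous on it, and $A_{\ta}^{-1}$ is bounded on it.
\end{lemma}
\begin{proof} See the appendix. \end{proof}

Choose $\bar\rho\in(\rho_H,1)$ and extend the corresponding $\Psi$ to $[0,\infty)$ by its tangent line at $\bar\rho$. Then $\Psi$ is convex and non-decreasing, and $\rho\Psi'\le C\Psi$ everywhere. Consequently
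\begin{equation}\label{eq:doubling}
\Psi(2s)\le C\Psi(s),\qquad|\Phi'(\rho)|\,s\le C\big(\Psi(\rho+s)+(\rho+s)^m\big)\qquad(\rho\le\bar\rho,\ s\ge0).
\end{equation}
Since $m/2+1-2p>-1$, the bounds \eqref{eq:rho} give
\begin{equation}\label{eq:lower}
\int z^{m/2-1}\rho_\psi^2\rd\nu\le\varepsilon\|\psi'\|^2+C_\varepsilon\|\psi\|^2,\qquad\int\rho_\psi^m\rd\nu\le C\|\psi'\|^m .
\end{equation}
Let $X$ be the set of $\psi\in H^1$ with $\int\Psi(\rho_\psi)\rd\nu<\infty$. An equivalent condition is that $\int\Phi(s\rho_\psi)\rd\nu<\infty$ for small $s$, so $X$ does not depend on $H$. It contains $\M_H$. It contains all Lipschitz fields, by finiteness and because $m>2p-1$. If $f$ is smooth then $\rho_{f(\psi,\chi)}\le C(\rho_\psi+\rho_\chi)$, so $X$ is a vector space that is closed under smooth superposition. For $\ta\in\M_H$ and $\psi\in X$ put
\[
a(\ta;\psi):=(\ta',\psi')+\int\Phi'(\rho_{\ta})\frac{\langle\ta,\psi\rangle_{x,z}}{\rho_{\ta}}\rd\nu ,
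\]
where the integrand is zero if $\rho_{\ta}=0$. By \eqref{eq:doubling} and \eqref{eq:lower} the integral converges absolutely, and
\begin{equation}\label{eq:virial}
\int\rho_{\ta}|\Phi'(\rho_{\ta})|\rd\nu\le C\qquad\text{on }\M_H.
\end{equation}

\begin{lemma}\label{lem:variation}
For $\ta\in\M_H$ and $\psi\in T_{\ta}\cap X$ there is a path $\ta_s\in\M$, differentiable in $H^1$, with $\ta_s=\ta$, $\partial_s\ta_s=\psi$ and $\frac{\mathrm d}{\mathrm ds}E(\ta_s)=a(\ta;\psi)$ at $s=0$.
\end{lemma}
\begin{proof} See the appendix. \end{proof}

We say that $\xi\in L^2$ \emph{represents} $a(\ta;\cdot)$ if $a(\ta;\psi)=(\xi,\psi)$ for all $\psi\in T_{\ta}\cap X$. The projection \eqref{eq:proj} maps smooth fields into $X$, so $T_{\ta}\cap X$ is dense in $T_{\ta}$. Hence at most one such $\xi$ lies in $T_{\ta}$, and we call it $\nabla E(\ta)$. An \emph{equilibrium} is a point with $\nabla E(\ta)=0$. The following inequality replaces all estimates on the nonlocal force.

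\begin{lemma}\label{lem:key}
There is $\omega=\omega(K,H)>0$ with the following property. Let $\ta\in\M_H$, and let $\xi$ represent $a(\ta;\cdot)$ with $\int\xi=0$ and $\int|\langle\xi,\ta\rangle|\le H$. Then for all $\sa\in\M_H$,
\begin{equation}\label{eq:key}
E(\sa)\ge E(\ta)+(\xi,\sa-\ta)+\tfrac14\|\sa'-\ta'\|^2-\tfrac\omega2\|\sa-\ta\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\chi:=\sa-\ta$. For fixed $(x,z)$ the function $\psi\mapsto\Psi(\rho_\psi)$ is convex. The first-order Taylor remainder of $\psi\mapsto\rho_\psi^m$ between $\ta$ and $\sa$ is at most $C(\rho_{\ta}+\rho_{\sa})^{m-2}\rho_\chi^2\le Cz^{m/2-1}\rho_\chi^2$. Therefore
\begin{equation}\label{eq:convex}
E(\sa)\ge E(\ta)+a(\ta;\chi)+\tfrac12\|\chi'\|^2-C\int z^{m/2-1}\rho_\chi^2\rd\nu .
\end{equation}
Both fields have unit length, so $\langle\chi,\ta\rangle=-|\chi|^2/2$. As $\int\chi=0$, formula \eqref{eq:proj} shows that
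\[
\chi=P_{\ta}\chi+b+g\ta,\qquad b\in\R^3,\qquad\|g\|_\infty\le C\|\chi\|_\infty^2,
\]
and all three terms lie in $X$. The functional $a(\ta;\cdot)-(\xi,\cdot)$ vanishes on the first two. For the third, $|\ta|=1$ gives
\[
\langle\ta(s)-\ta(t),g(s)\ta(s)-g(t)\ta(t)\rangle=\tfrac12\big(g(s)+g(t)\big)|\ta(s)-\ta(t)|^2 ,
\]
so $|\langle\ta,g\ta\rangle_{x,z}|\le\|g\|_\infty\rho_{\ta}^2$. Also $(\ta',(g\ta)')=\int g|\ta'|^2$ and $|(\xi,g\ta)|\le H\|g\|_\infty$. By \eqref{eq:virial} we obtain $|a(\ta;\chi)-(\xi,\chi)|\le C\|\chi\|_\infty^2$. Insert this in \eqref{eq:convex}, and apply \eqref{eq:interp} and \eqref{eq:lower} with $\varepsilon$ small.
\end{proof}

\begin{corollary}\label{cor:H2}
If $\ta\in\M_H$ and $\nabla E(\ta)$ exists, then $\ta\in H^2$ and $\|\ta''\|\le C(1+\|\nabla E(\ta)\|)$.
\end{corollary}

\begin{proof}
The translates $\ta_\pm:=\ta(\cdot\pm s)$ have the same energy as $\ta$. Adding \eqref{eq:key} for $\sa=\ta_+$ and $\sa=\ta_-$, with $\xi=\nabla E(\ta)$, gives
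\[
\tfrac12\|\ta_+'-\ta'\|^2\le\|\xi\|\,\|\ta_++\ta_--2\ta\|+Cs^2\le s\|\xi\|\,\|\ta_+'-\ta'\|+Cs^2 .
\]
This bounds the difference quotients of $\ta'$ in $L^2$.
\end{proof}

\section{Dynamics of Embedded Curves}

\subsection{Global Existence and Regularity}

When the force $\mathbf F_\gamma$ is defined, $-(\ta_{xx}+\mathbf F_\gamma,\psi)$ is the derivative of $E$ in the direction $\psi\in T_{\ta}$, and the multipliers in \eqref{eq:flow} project onto $T_{\ta}$. By lemma \ref{lem:variation}, equation \eqref{eq:flow} therefore reads $\ta_t=-\nabla E(\ta)$. This form makes sense for every admissible kernel. A \emph{solution} is a path $\ta\in H^1_{\rm loc}([0,\infty);L^2)$ in $\M$, with locally bounded energy, that satisfies it for almost every $t$.

\begin{theorem}\label{thm:global}
Let $K$ be admissible, for instance any O'Hara kernel in the range \eqref{eq:range}. Let $\ta_0\in\M$ have finite energy, and let $H>E(\ta_0)$.
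\begin{enumerate}[\rm(a)]
\item There is exactly one solution with $\ta(0)=\ta_0$. It lies in $C([0,\infty);H^1)$, and its right derivative satisfies the equation at every $t>0$.
\item If $\sa$ is a solution with $E(\sa_0)<H$, then
\[
\|\ta(t)-\sa(t)\|^2+\int_0^t\|\ta_x-\sa_x\|^2\rd s\le e^{2\omega t}\|\ta_0-\sa_0\|^2 .
\]
\item $E(\ta(t))+\int_0^t\|\ta_t\|^2\rd s=E(\ta_0)$ for all $t$.
\item The curves are bi-Lipschitz uniformly in time, and $\sup_{t\ge\varepsilon}\|\ta(t)\|_{H^2}<\infty$ for each $\varepsilon>0$.
\item The knot type does not change.
\item $\|\ta_t\|\to0$ as $t\to\infty$. Limit points exist, and each is an equilibrium of the same knot type with energy $\lim_{t\to\infty}E(\ta(t))$.
\end{enumerate}
\end{theorem}

\begin{proof}
For two solutions in $\M_H$, add \eqref{eq:key} to the same inequality with the roles exchanged. This gives
\[
\frac{\mathrm d}{\mathrm dt}\|\ta-\sa\|^2+\|\ta_x-\sa_x\|^2\le2\omega\|\ta-\sa\|^2 .
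\]
Since $H$ may be enlarged, uniqueness follows. So does (b), once (c) is known.

For existence, let $G$ be the supremum of all functions on $L^2$ of the form $\sa\mapsto c+(\xi,\sa)-\frac\omega2\|\sa\|^2$ that lie below $E$ on $\M_H$. Lemma \ref{lem:semigroup} applies to $G$. Given $\ta\in\M_H$ and $0<s<1/\omega$, lemma \ref{lem:compact} provides a minimizer $\ta^s$ of $E(\sa)+\|\sa-\ta\|^2/2s$ over $\M$, and $E(\ta^s)\le E(\ta)$. By lemma \ref{lem:variation}, the mean zero field $\xi:=(\ta-\ta^s)/s$ represents $a(\ta^s;\cdot)$. Moreover
\[
\int|\langle\xi,\ta^s\rangle|\rd x=\frac{\|\ta-\ta^s\|^2}{2s}\le H .
\]
Lemma \ref{lem:key} now shows that $G(\ta^s)=E(\ta^s)$ and $\xi\in\partial G(\ta^s)$, so $\ta^s=J_s\ta$. The subgradient inequality gives
\[
G(\ta)\ge E(\ta^s)+(1/s-\omega/2)\|\ta-\ta^s\|^2\ge E(\ta^s).
\]
As $s\to0$ we have $\ta^s\to\ta$, and lower semicontinuity yields $G(\ta)\geq E(\ta)$. Hence $G=E$ on $\M_H$.

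The maps $J_s$ preserve the compact set $\M_{E(\ta_0)}$. So the path $\ta(t)$ of lemma \ref{lem:semigroup} stays in this set and satisfies (c). Its right derivative lies in $T_{\ta}$, because the path lies in $\M$. Since $E(\ta(t))<H$, we may test the inclusion $-\ta_t\in\partial G(\ta)$ along the paths of lemma \ref{lem:variation}, and we find $-\ta_t=\nabla E(\ta)$.

By (c) the sum $\Eb+E_K$ is continuous in time. Both terms are lower semicontinuous, so each is continuous, and $\ta$ is continuous in $H^1$. This proves (a), and with lemma \ref{lem:compact} it proves (e). For $t\ge\varepsilon$ we have
\[
\varepsilon\|\ta_t(t)\|^2\le e^{2\omega\varepsilon}\int_{t-\varepsilon}^t\|\ta_t\|^2\rd s ,
\]
and the right side is bounded and tends to zero by (c). Lemma \ref{lem:compact} and corollary \ref{cor:H2} give (d). Finally, suppose $\ta(t_n)\to\ta_*$ with $t_n\to\infty$. In the limit \eqref{eq:key} becomes
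\[
E(\sa)\ge\lim_{t\to\infty} E(\ta(t))-\tfrac\omega2\|\sa-\ta_*\|^2\qquad(\sa\in\M_H).
\]
The choice $\sa=\ta_*$ and lower semicontinuity identify the limiting energy, and lemma \ref{lem:variation} then gives $\nabla E(\ta_*)=0$. The curves converge in $C^1$ to an embedded curve, which therefore has the same knot type.
\end{proof}

For the kernels of \cite{vBB}, uniqueness shows that this solution is the classical one constructed there.

\subsection{Long-Term Behavior}

The argument of Simon \cite{Si}, used for other knot energy flows in \cite{Bl2,DF}, requires the following lemma.

\begin{lemma}\label{lem:analytic}
Let $\ta_*\in\M_H$ be an equilibrium. Assume that $h$ is real analytic on $[1,\infty)$, or that $K$ is a multiple of an O'Hara kernel and $\ta_*'$ has no zero.
\begin{enumerate}[\rm(a)]
\item If $\ta_n\to\ta_*$ in $\M_H$ and $\|\nabla E(\ta_n)\|\to0$, then $\ta_n\to\ta_*$ in $H^2$.
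\item There is $\kappa\in[\frac12,1)$ such that $|E(\ta)-E(\ta_*)|^\kappa\le C\|\nabla E(\ta)\|$ for all $\ta\in\M$ near $\ta_*$ in $H^2$.
\end{enumerate}
\end{lemma}
\begin{proof} See the appendix. \end{proof}

\begin{theorem}\label{thm:conv}
If $K$ is admissible and $h$ is real analytic on $[1,\infty)$, then every solution converges in $H^2$ to an equilibrium. This includes every $2q$-distortion, and every O'Hara kernel in the range \eqref{eq:range} with integer $q$. For the other O'Hara kernels in that range, a solution converges in $H^2$ if one of its limit points has nowhere vanishing curvature.
\end{theorem}

\begin{proof}
Let $\ta_*$ be a limit point to which lemma \ref{lem:analytic} applies, and put $e(t):=E(\ta(t))-E(\ta_*)$. If $e$ reaches zero then the solution is eventually constant, so assume $e>0$. By the lemma and theorem \ref{thm:global}(f), there are $t_0$ and $\varepsilon>0$ such that $e^\kappa\le C\|\ta_t\|$ whenever $t\ge t_0$ and $\|\ta(t)-\ta_*\|<\varepsilon$. At almost every such time,
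\[
-\frac{\mathrm d}{\mathrm dt}e^{1-\kappa}=(1-\kappa)e^{-\kappa}\|\ta_t\|^2\ge c\|\ta_t\| .
\]
Choose $t_1\ge t_0$ with $\|\ta(t_1)-\ta_*\|+e(t_1)^{1-\kappa}/c<\varepsilon$. After time $t_1$ the solution cannot leave the $\varepsilon$-ball about $\ta_*$, and it has finite length in $L^2$. It therefore converges to $\ta_*$, and it does so in $H^2$ by lemma \ref{lem:analytic}(a).
\end{proof}

\section{Equilibrium Analysis}

We now construct unknots that the flow cannot untie. They are closed five-braids in which certain pairs of strands must twist about each other many times, in a fixed order. When the twisting is very fast, an energy bound forces those strands to coincide in the limit on sets of positive measure. The limit curve then splits into five closed curves, which bounds its bending energy from below. In this section $c$ and $C$ denote positive constants that depend at most on $p$.

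\subsection{A Family of Unknotted Braids}

A \emph{braid} is a continuous, $10\pi$-periodic map $w:\R\to\CC$ whose five strands $w_i(\theta):=w(\theta+2\pi i)$, $i\in\Z/5\Z$, are distinct at every time $\theta$. An isotopy is a continuous family of braids. Let $\sigma_i$ be the half-turn of the points $i,i+1\in\CC$ about their midpoint. For a positive integer $M$ consider the word, read from left to right,
\begin{equation}\label{eq:word}
\big(\sigma_2^{2M}\sigma_1^{2M}\cdot\sigma_1\sigma_2\cdot\sigma_1^{-2M}\sigma_2^{-2M}\big)\big(\sigma_3^{2M}\sigma_4^{2M}\cdot\sigma_4\sigma_3\cdot\sigma_4^{-2M}\sigma_3^{-2M}\big).
\end{equation}
The two brackets share only position $3$, so the closure is the connected sum of two closed three-braids. These are conjugate to $\sigma_1\sigma_2$ and $\sigma_4\sigma_3$, so the closure is an unknot. (That unknots have complicated closed braid representatives goes back to Morton \cite{Mo}; for connected sums see Birman and Menasco \cite{BM}.)

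Perform the $16M+4$ letters in equal times during $[0,2\pi]$, each by a fixed smooth motion that is stationary near its ends. Start $w_0,\dots,w_4$ at $3,2,1,4,5$ respectively. Then $w_i$ ends where $w_{i+1}$ starts, so this defines a smooth braid $w^M$, and
\begin{equation}\label{eq:model}
|w^M_i-w^M_j|\ge1\quad(i\ne j),\qquad|\partial_\theta^nw^M|\le CM^n\quad(n=0,1,2).
\end{equation}
We call the eight powers $\sigma_i^{\pm2M}$ \emph{blocks}, and continue their numbering periodically to all $k\in\Z$. Block $k$ twists a pair $P_k$ of strands, and
\begin{equation}\label{eq:pairs}
P_1,\dots,P_9=\{0,1\},\{1,2\},\{0,1\},\{0,2\},\{2,3\},\{3,4\},\{2,3\},\{2,4\},\{4,0\}.
\end{equation}
Consecutive pairs have exactly one strand in common. The list also shows that the winding number of $w^M_1-w^M_0$ over $[0,10\pi]$ is $\pm2M$ plus a constant. Different values of $M$ therefore give non-isotopic braids.

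Call a round circle in $\CC$ \emph{proper} at time $\theta$ if it misses the points $w_i(\theta)$ and encloses two, three or four of them. A line that misses the five points and separates two of them can be replaced by a large proper circle that divides the points in the same way. A compact time interval is \emph{quiet} for a pair of strands if some continuous family of proper circles separates these two strands throughout the interval. The next lemma adapts the time-ordering of subsurfaces from \cite{MM,Be}.

\begin{lemma}\label{lem:twist}
Let $M$ be sufficiently large and let $w$ be isotopic to $w^M$. Then there are times $\theta_0\le\dots\le\theta_8=\theta_0+2\pi$ such that, for $1\le k\le8$, every cover of $[\theta_{k-1},\theta_k]$ by intervals quiet for $P_k$ has at least $cM$ members.
\end{lemma}

\begin{proof}
Let $s\in[0,1]$ parametrize an isotopy from $w^M$ to $w$. By isotopy extension there are compactly supported homeomorphisms $f_{s,\theta}$ of $\CC$, continuous in $(s,\theta)\in[0,1]\times\R$, with $f_{0,0}=\mathrm{id}$ and such that the images of the punctures follow the strands. By continuity, the mapping class $b$ of $f_{s,\theta}^{-1}f_{s,\theta+2\pi}$ on $S$ does not depend on $(s,\theta)$.

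During block $k$ of $w^M$ the two moving points stay inside the unit circle about their midpoint, and the other points stay outside. Let $c_k$ be the loop obtained by pulling this circle back under $f_{0,\theta}$. It encloses exactly the punctures of $P_k$, and $c_{k+8}=b^{-1}c_k$. By \eqref{eq:pairs}, $c_k$ crosses $c_{k\pm1}$. The image of $c_{k-1}$ at the start of block $k$ and the image of $c_{k+1}$ at its end do not depend on $M$, while the block itself acts as the $\pm M$-th power of a Dehn twist. After enlarging $Q$, lemma \ref{lem:annular}(b) therefore gives
\begin{equation}\label{eq:large}
d_{c_k}(c_{k-1},c_{k+1})\ge M-Q\qquad(k\in\Z).
\end{equation}
We assume $M\ge12Q$.

Let $\mathcal C(s,\theta)$ be the set of loops obtained by pulling back proper circles under $f_{s,\theta}$. Any two of them have intersection number at most two. A loop that separates the two punctures of $P_k$ crosses $c_k$, and $\mathcal C(s,\theta)$ always contains such a loop. So we may define
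\[
N_k(s,\theta):=\sup\big\{d_{c_k}(c_{k-1},x):x\in\mathcal C(s,\theta)\text{ crosses }c_k\big\}.
\]
Then $N_{k+8}(s,\theta+2\pi)=N_k(s,\theta)$, and we have two further properties.
\begin{enumerate}[(i)]
\item If two of the sets $\mathcal C$ share a loop that crosses $c_k$, then their values of $N_k$ differ by at most $Q$, by lemma \ref{lem:annular}(a). Hence $N_k$ varies by at most $Q$ on an interval quiet for $P_k$. As there are only ten pairs of strands, each $(s,\theta)$ also has a neighborhood on which every $N_k$ varies by at most $Q$.
\item If $N_k>Q$ then $N_{k-1}\ge M-2Q$. Indeed, let $x\in\mathcal C$ have $d_{c_k}(c_{k-1},x)>Q$. Then $x$ crosses $c_{k-1}$ by lemma \ref{lem:annular}(a), and $d_{c_{k-1}}(c_k,x)\le Q$ by lemma \ref{lem:annular}(c). Now use \eqref{eq:large}.
\end{enumerate}
By (ii), neither $\sup_kN_k$ nor $\inf_kN_k$ takes a value in $(Q,M-2Q)$. By (i), neither can jump across this gap on the connected set $[0,1]\times\R$. During block $k$ of $w^M$ we have $c_k\in\mathcal C$, so $N_{k-1}\ge M-Q$ and $N_{k+1}\le Q$ there. It follows that at every $(s,\theta)$ we have $N_k\ge M-2Q$ for all sufficiently negative $k$, and $N_k\le Q$ for all large $k$.

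Now set $s=1$. By (i) and compactness, $N_k\le2Q$ on $[0,2\pi]$ for all large $k$. In view of the periodicity, the times
\[
\theta_k:=\inf\{\theta:N_k(\theta)\ge M/2\}
\]
are finite and satisfy $\theta_{k+8}=\theta_k+2\pi$. By (ii) we have $N_k\le Q$ before time $\theta_{k-1}$, so $\theta_{k-1}\le\theta_k$. By (i), $N_k(\theta_{k-1})\le2Q$ and $N_k(\theta_k)\ge M/2-Q$. A cover of $[\theta_{k-1},\theta_k]$ by quiet intervals thus has at least $M/(4Q)$ members.
\end{proof}

\subsection{The Five-Times Covered Circle}

Let $\ta_\circ(x):=(-\sin5x,\cos5x,0)$, so that $\Eb(\ta_\circ)=25\pi$. Its rotations form a compact submanifold $\OO\cong SO(3)$ of $L^2$. Put
\[
U:=\{\ta\in\M:\dist(\ta,\OO)\le\eta,\ \Eb(\ta)\le26\pi\},\qquad\Sigma:=\{\ta\in U:\dist(\ta,\OO)=\eta\}.
\]
These sets are compact. We fix $\eta>0$ so small that the following holds. Each $\ta\in U$ has a unique nearest point $R\ta_\circ\in\OO$, which depends continuously on $\ta$. By \eqref{eq:interp}, the curve $R^{-1}\gamma$ is $C^1$-close to that of $\ta_\circ$; it avoids the vertical axis, and its polar angle satisfies $4\le\theta'(x)\le6$. It can therefore be written as
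\begin{equation}\label{eq:graph}
\theta\mapsto\big(\operatorname{Re}w(\theta)\cos\theta,\ \operatorname{Re}w(\theta)\sin\theta,\ \operatorname{Im}w(\theta)\big),\qquad w\in H^2(\R/10\pi\Z;\CC).
\end{equation}
In particular $U$ contains no once-covered circle. The curve is embedded exactly when $w$ is a braid, and the isotopy class of this braid is locally constant in $\ta$. We say that $\ta$ has \emph{type $M$} if $w$ is isotopic to $w^M$. Such curves are unknotted.

We say that $\ta\in U$ has \emph{contact} $\ell>0$ if there are times $\theta_0\le\dots\le\theta_8=\theta_0+2\pi$ for which each of the sets
\begin{equation}\label{eq:Z}
Z_k:=\{\theta\in[\theta_{k-1},\theta_k]:w_i(\theta)=w_j(\theta)\},\qquad\{i,j\}=P_k,\quad1\le k\le8,
\end{equation}
has measure at least $\ell$. By periodicity we may always take $\theta_0\in[0,10\pi]$.

\begin{lemma}\label{lem:rigid}
If $\ta\in U$ has positive contact, then $\Eb(\ta)\ge25\pi$. For each $\ell>0$ there is $\varepsilon(\ell)>0$ such that $\Eb(\ta)\ge25\pi+\varepsilon(\ell)$ whenever $\ta\in\Sigma$ has contact $\ell$.
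\end{lemma}

\begin{proof}
Choose density points $s_1,s_2,s_3,s_4$ of $Z_1,Z_2,Z_5,Z_6$ respectively. Then $s_1<s_2<s_3<s_4<s_1+2\pi$. By \eqref{eq:pairs}, the $C^1$ function $w_i-w_{i-1}$ vanishes at $s_i$ together with its derivative. The four intervals $[s_i+2\pi(i-1),s_i+2\pi i]$ are disjoint in $\R/10\pi\Z$, and each parametrizes a closed $C^1$ curve. The four remaining arcs join to form a fifth closed $C^1$ curve. Let $L_1,\dots,L_5$ be the lengths, so $\sum L_i=2\pi$. Wirtinger's inequality for the five unit tangents gives
\[
2\Eb(\ta)\ge\sum_{i=1}^5\frac{4\pi^2}{L_i}\ge50\pi .
\]
If equality holds, all five curves are circles of radius $1/5$. Every contact time slightly larger than $s_i$ gives a point common to the $i$-th circle and the fifth. There are infinitely many such points, so the five circles coincide and $\ta\in\OO$.

The set of $\ta\in\Sigma$ with contact $\ell$ is compact. Indeed, along a convergent sequence the maps $w$ converge uniformly, and we may assume that the times converge. The upper limit of the sets $Z_k$ then has measure at least $\ell$ and lies in the corresponding set of the limit curve. So $\Eb$ attains its minimum on this set, if it is not empty, and the minimum exceeds $25\pi$ because $\Sigma\cap\OO=\emptyset$.
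\end{proof}

We now fix $p$ and a sequence of admissible kernels $K_n$ with exponent $p$, profiles $h_n$ and total energies $E_n$. We assume that
\begin{equation}\label{eq:weak}
\frac{h_n(\alpha)}\alpha\text{ is non-decreasing in }\alpha,\qquad h_n\to0\text{ pointwise},\qquad\int_0^{1/2}\Phi_n(z)z^{-2p}\rd z\to0 .
\end{equation}
Let $\delta>0$ be small. The function $r\mapsto rh_n(r^{-2})$ is continuous and non-increasing on $(0,1]$, and it tends to infinity as $r\to0$. For large $n$ it therefore takes the value $\delta$ at some $r_n$, and $r_n\to0$. By \eqref{eq:weak},
\begin{equation}\label{eq:threshold}
h_n(\alpha)\le\delta r_n\alpha\quad\text{if }\alpha\le r_n^{-2},\qquad h_n(\alpha)\ge\delta r_n\alpha\quad\text{if }\alpha\ge r_n^{-2}.
\end{equation}
Let $M_n$ be the least positive integer with $M_n^2r_n\ge\sqrt\delta$, so that $M_n\to\infty$. It is essential that the constants in the next two lemmas do not depend on $\delta$.

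\begin{lemma}\label{lem:upper}
There is $C_0=C_0(p)$ with the following property. If $\delta$ is sufficiently small, $n$ is large and $M_n\le M\le2M_n$, then some $\ta\in U$ of type $M$ has $E_n(\ta)<25\pi+C_0\delta$.
\end{lemma}

\begin{proof}
Write $r=r_n$. Take the curve \eqref{eq:graph} with $w=\frac15+Brw^M$, where the absolute constant $B\ge1$ is chosen below. Rescale it to length $2\pi$, parametrize it by arclength from $\theta=0$, and let $\ta$ be its tangent. We have $rM\to0$ and $rM^2\le5\sqrt\delta$. So \eqref{eq:model} gives $\|\ta-\ta_\circ\|_\infty\to0$ and, for large $n$, $\|\ta'-\ta_\circ'\|_\infty\le C\sqrt\delta\le1$. Since $(\ta_\circ',\ta'-\ta_\circ')=25(\ta_\circ,\ta-\ta_\circ)\le0$, we obtain $\Eb(\ta)\le25\pi+C\delta$. Thus $\ta\in U$. The normalization preceding \eqref{eq:graph} moves the curve by a rigid motion close to the identity, so $\ta$ has type $M$.

As $|\ta'|\le6$, we have $\rho_{\ta}\le2z$. The part $z\le1/4$ of \eqref{eq:EK} therefore tends to zero, by \eqref{eq:weak} and because $\Phi_n$ is non-decreasing.

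Suppose now that $\vartheta(x-y)\ge1/4$, and let $\varphi\in[-\pi,\pi]$ be the difference of the two polar angles modulo $2\pi$. The chord has length at least $c|\varphi|$. If $|\varphi|<1$ then the two points lie on different strands, and by \eqref{eq:model} the chord also has length at least $Br/2-|\varphi|$. Hence
\[
\alpha:=\frac{\vartheta^2(x-y)}{|\gamma(x)-\gamma(y)|^2}\le\frac{C_1^2}{(|\varphi|+Br)^2},
\]
with an absolute constant $C_1\geq1$ that does not depend on $B$. Take $B=C_1$, so that $\alpha\le r^{-2}$. By \eqref{eq:threshold}, these pairs contribute at most $C\delta r\int_\R(|\varphi|+r)^{-2}\rd\varphi\le C\delta$.
\end{proof}

\begin{lemma}\label{lem:contact}
There is $\ell_0=\ell_0(p)>0$ with the following property. Suppose that, along a subsequence, $\ta_n\in U$ has type at least $M_n$, satisfies $E_n(\ta_n)\le25\pi+C_0\delta$, and converges to $\ta$. Then $\ta$ has contact $\ell_0$.
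\end{lemma}

\begin{proof}
After rotations we may assume that $R=\mathrm{Id}$ for all these curves. Let $w^{(n)}$ and $w$ represent them as in \eqref{eq:graph}, so that $w^{(n)}\to w$ in $C^1$. Put
\[
\Lambda:=\delta+\limsup_n\|\ta_n'-\ta'\|^2+\limsup_nE_{K_n}(\ta_n)<\infty .
\]
By the chain rule, $w''(\theta)$ is an affine function of $\ta'(x(\theta))$ whose coefficients are smooth functions of $\gamma$ and $\ta$. The changes of variable $x_n(\theta)$ converge in $C^1$, with derivatives bounded below, so $\ta'\circ x_n\to\ta'\circ x$ in $L^2$. Hence
\begin{equation}\label{eq:defect}
\limsup_n\int_0^{10\pi}|(w^{(n)}-w)''|^2\rd\theta\le C\Lambda .
\end{equation}
Passing to a further subsequence, we may assume that the times given by lemma \ref{lem:twist} converge to times $\theta_k$. Define $Z_k$ by \eqref{eq:Z}. We claim that
\begin{equation}\label{eq:claim}
|Z_k|\ge c(\delta/\Lambda)^3 .
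\end{equation}
This suffices. It shows that $\ta$ has positive contact, so $\Eb(\ta)\ge25\pi$ by lemma \ref{lem:rigid}. Weak convergence then gives
\[
\tfrac12\|\ta_n'-\ta'\|^2+E_{K_n}(\ta_n)=E_n(\ta_n)-\Eb(\ta)+o(1)\le C_0\delta+o(1).
\]
Thus $\Lambda\le(1+3C_0)\delta$, and \eqref{eq:claim} is the assertion of the lemma.

To prove \eqref{eq:claim}, fix $k$ and $\ell>|Z_k|$. Choose a finite union $O\subset[\theta_0-1,\theta_8+1]$ of compact intervals, of total length at most $\ell$, whose interior contains $Z_k$. At each time in $[\theta_{k-1},\theta_k]\setminus Z_k$, some circle misses the five limit points, encloses three or four of them counted with multiplicity, and separates the pair $P_k$. The same circle works for $w^{(n)}$ at nearby times when $n$ is large. So outside $O$ a number of quiet intervals independent of $n$ suffices. By lemma \ref{lem:twist}, for large $n$ at least $cM_n$ quiet intervals of $w^{(n)}$ are needed to cover $O$.

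Fix eleven pairwise non-parallel unit vectors in $\CC=\R^2$. Call a compact interval \emph{simple} if, for one of these vectors $e$, the five numbers $\langle e,w^{(n)}_i\rangle$ are distinct throughout the interval. A simple interval is quiet for every pair, since a moving line orthogonal to $e$ separates the pair. There are only ten pairs of strands, so all sufficiently short intervals are simple. Traverse each component of $O$ from the left, and cut it whenever the current piece first fails to be simple. Each piece is a union of at most two simple intervals, so there are at least $cM_n$ pieces. Discarding the last piece in each component and every second piece, we obtain $cM_n$ disjoint intervals that are not simple.

On each of these intervals, each of the eleven vectors is orthogonal at some time to one of the ten differences of strands. Two of the vectors therefore belong to the same difference. By the pigeonhole principle, along a subsequence there are fixed indices $a\neq b$ and fixed vectors $e\ne e'$ such that, for $\zeta_n:=w^{(n)}_a-w^{(n)}_b$, both $\langle e,\zeta_n\rangle$ and $\langle e',\zeta_n\rangle$ have a zero in each of $cM_n$ of the intervals. Group these in consecutive pairs within the components of $O$ and take convex hulls. This gives $cM_n$ disjoint intervals $J\subset O$, in each of which both functions have two zeros. Rolle's theorem yields
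\begin{equation}\label{eq:rolle}
\sup_J|\zeta_n|\le C|J|^{3/2}\|\zeta_n''\|_{L^2(J)} .
\end{equation}

Keep the shorter half of these intervals, so that $|J|\le C\ell/M_n$. By \eqref{eq:rolle}, their union $\Omega_n$ lies in a set $\{|\zeta|\le o(1)\}$, where $\zeta:=w_a-w_b$. Since $\zeta''=0$ almost everywhere on $\{\zeta=0\}$, we have $\int_{\Omega_n}|\zeta''|^2\to0$. By \eqref{eq:defect} it follows that $\int_{\Omega_n}|\zeta_n''|^2\le C\Lambda$ for large $n$. Keeping half of the intervals once more, we may assume $\int_J|\zeta_n''|^2\le C\Lambda/M_n$. On each of the $cM_n$ remaining intervals,
\begin{equation}\label{eq:close}
|\zeta_n|\le\frac{C|J|(\ell\Lambda)^{1/2}}{M_n}\le C_2\Big(\frac{\ell^3\Lambda}\delta\Big)^{1/2}r_n .
\end{equation}

If $C_2(\ell^3\Lambda/\delta)^{1/2}>1/3$, then $\ell\ge c(\delta/\Lambda)^{1/3}\ge c(\delta/\Lambda)^3$. Otherwise $|\zeta_n|\le r_n/3$ on these intervals. For $\theta\in J$, let $x$ and $y_0$ be the parameters with polar angles $\theta+2\pi a$ and $\theta+2\pi b$. They satisfy $\vartheta(x-y_0)\ge1$, and their images are at distance $|\zeta_n(\theta)|$. For $|y-y_0|\le|\zeta_n(\theta)|$, the pair $(x,y)$ therefore has $\alpha\ge(3|\zeta_n(\theta)|)^{-2}\ge r_n^{-2}$. We integrate over such pairs, using \eqref{eq:threshold} and then \eqref{eq:close}:
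\[
E_{K_n}(\ta_n)\ge c\,\delta r_n\sum_J\int_J\frac{\mathrm d\theta}{|\zeta_n|}\ge\frac{c\,\delta r_nM_n^2}{(\ell\Lambda)^{1/2}}\ge\frac{c\,\delta^{3/2}}{(\ell\Lambda)^{1/2}} .
\]
The left side is at most $\Lambda$ for large $n$, so again $\ell\ge c(\delta/\Lambda)^3$. Letting $\ell$ decrease to $|Z_k|$ proves \eqref{eq:claim}.
\end{proof}

The three lemmas produce an energy barrier on $\Sigma$.

\begin{theorem}\label{thm:trap}
Let $K_n$ be admissible kernels with a common exponent $p$ that satisfy \eqref{eq:weak}. There are a level $H\le26\pi$ and integers $M_n\to\infty$ such that, for all large $n$, the set $\{\ta\in\M:E_n(\ta)\le H\}$ has at least $M_n$ disjoint subsets $\mathcal T$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\mathcal T$ is compact, relatively open and invariant under rotations. It consists of unknots, none of which is a round circle.
\item No continuous path in $\M$ along which $E_n$ does not increase can leave $\mathcal T$. In particular, no solution of \eqref{eq:flow} that starts in $\mathcal T$ has a round circle as a limit point.
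\item $\mathcal T$ contains an equilibrium with energy less than $H$ that is a local minimizer of $E_n$ on $\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\delta$ so small that lemma \ref{lem:upper} applies and $C_0\delta<\min\{\pi,\varepsilon(\ell_0)\}$. Put $H:=25\pi+C_0\delta$. For $M_n\le M\le2M_n$ let
\[
\mathcal T_{n,M}:=\{\ta\in U:E_n(\ta)\le H,\ \ta\text{ has type }M\}.
\]
These sets are disjoint and invariant under rotations. They are compact, by lemma \ref{lem:compact} and because the isotopy class of the braid is locally constant.

Suppose that some $\mathcal T_{n,M}$ meets $\Sigma$ for infinitely many $n$. A subsequence of such points converges to some $\ta\in\Sigma$ with $\Eb(\ta)\le H$. By lemma \ref{lem:contact} it has contact $\ell_0$, and this contradicts lemma \ref{lem:rigid}. So for large $n$ the sets $\mathcal T_{n,M}$ lie in $\{\dist(\cdot,\OO)<\eta\}$. As $H\le26\pi$, they are relatively open in $\{E_n\le H\}$. This proves (a), and (b) follows by connectedness.

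By lemmas \ref{lem:compact} and \ref{lem:upper}, $E_n$ attains on $\mathcal T_{n,M}$ a minimum less than $H$. By (a) the minimizer is a local minimizer on $\M$, and by lemma \ref{lem:variation} it is an equilibrium.
\end{proof}

\begin{corollary}\label{cor:smale}
The unknot has non-round local minimizers, and not every unknot flows to a circle, for each of the following kernels.
\begin{enumerate}[\rm(a)]
\item The kernel $\varepsilon K$ with $\varepsilon>0$ sufficiently small, where $K$ is a $2q$-distortion kernel or an O'Hara kernel in the range \eqref{eq:range}. This includes the M\"obius kernel.
\item The kernel $(u^{-1/q}-v^{-1/q})^q$ with $q$ sufficiently large.
\end{enumerate}
The number of such minimizers, counted modulo rotations and shifts of the parameter, tends to infinity as $\varepsilon\to0$ or $q\to\infty$.
\end{corollary}

\begin{proof}
Up to the factor $\varepsilon$, the ratio $h(\alpha)/\alpha$ equals $\alpha^{q-1}$ or $(1-\alpha^{-j})^q\alpha^{jq-1}$, and both are non-decreasing. So \eqref{eq:weak} holds along every sequence $\varepsilon_n\to0$. In case (b) we have $p=1$ and $h(\alpha)=(\alpha^{1/q}-1)^q\to0$, while $\Phi(z)\le(Cz^2/q)^q$ on $[0,1/2]$. So \eqref{eq:weak} holds along every sequence $q_n\to\infty$. Shifts of the parameter preserve each $\mathcal T$ by theorem \ref{thm:trap}(b).
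\end{proof}

For $q\ge1$ circles minimize $E_K$ for all these kernels \cite{ACFGH,vBB}, and $E$ bounds the distortion by lemma \ref{lem:compact}. They therefore satisfy the hypotheses of the dynamic Smale conjecture, which is thus false. For the $2q$-distortion the weight can also be absorbed in the length: curves of constant speed $A$ evolve under \eqref{eq:flow} as unit speed curves do with weight $A^{-2q-2}$. So for the unweighted $2$-distortion there are trapped unknots of every sufficiently large length.

\section{Conclusion}

Convexity in the tangent field makes the flow \eqref{eq:flow} globally well-posed throughout the range \eqref{eq:range}, and for analytic kernels every solution has a limit. That limit need not be round when the initial curve is unknotted. The obstruction lies in the sublevel sets of $E$, so it affects every continuous descent of this energy at fixed length, including the Sobolev flow of \cite{FSSM} for the M\"obius kernel.

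Three questions are not settled here. Theorem \ref{thm:trap} requires weak repulsion, so it does not decide whether trapped unknots exist for every weight, nor the question of \cite{FHW} for the M\"obius energy alone. For O'Hara kernels with non-integer $q$, we have not proved convergence when every limit point has a zero of curvature. Finally, for a general admissible kernel we prove only $H^2$ regularity of the tangent.

\section{Appendix}

\begin{proof}[Proof of lemma \ref{lem:compact}]
We adapt \cite[lemma 3.1]{vBB}. By \eqref{eq:rho}, $\rho_{\ta}\le1/2$ for $z\le z_0:=\min\{1,1/(8H)\}$. Suppose $\vartheta(x_0-y_0)\ge z_0$ and put $d:=|\gamma(x_0)-\gamma(y_0)|$. A pair $(x,y)$ at distance $s\le z_0/4$ from $(x_0,y_0)$ has $\vartheta(x-y)\ge z_0/2$ and $|\gamma(x)-\gamma(y)|\le d+2s$. In polar coordinates this gives
\[
4H\ge2\pi^{1-2p}\int_0^{z_0/4}h_*\Big(\frac{z_0^2}{4(d+2s)^2}\Big)s\rd s .
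\]
By monotone convergence and the repulsion hypothesis, the right side tends to infinity as $d\to0$. So $d$ is bounded below, which gives $\rho_H$.

A sequence in $\M_H$ has a subsequence that converges uniformly and weakly in $H^1$ to some $\ta\in\M$, and $\rho_{\ta}\le\rho_H$. Along it $\Eb$ is lower semicontinuous by weak convergence, and $E_K$ by Fatou's lemma. Hence $\ta\in\M_H$. Finally, $A_{\ta}$ is continuous and positive definite on this compact set.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:variation}]
Put $\mathbf n(y):=y/|y|$. The map $(s,b)\mapsto\int\mathbf n(\ta+s\psi+b)\rd x$ is smooth near the origin of $\R\times\R^3$ and vanishes there. Its partial derivatives at the origin are $\int\psi=0$ and $A_{\ta}$. The implicit function theorem gives a smooth $b(s)$, with $b(0)=b'(0)=0$, such that $\ta_s:=\mathbf n(\ta+s\psi+b(s))$ lies in $\M$. This path is differentiable in $H^1$ and has velocity $\psi$ at $s=0$.

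For small $s$ we have $\rho_{\ta_s}\le\bar\rho$. Both $\ta_s$ and $\partial_s\ta_s$ are uniformly Lipschitz functions of $(\ta,\psi)$, so $\rho_{\ta_s}+\rho_{\partial_s\ta_s}\le C(\rho_{\ta}+\rho_\psi)$. Since $\Phi'(0)=0$, the function $s\mapsto\Phi(\rho_{\ta_s})$ is $C^1$ for each $(x,z)$. By \eqref{eq:doubling} its derivative is bounded by
\[
|\Phi'(\rho_{\ta_s})|\,\rho_{\partial_s\ta_s}\le C\big(\Psi(\rho_{\ta})+\Psi(\rho_\psi)+\rho_{\ta}^m+\rho_\psi^m\big)\in L^1(\nu).
\]
We may therefore differentiate \eqref{eq:EK} under the integral.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:analytic}]
Write $\Phi(\rho)=\phi(\rho^2)$. In both cases $\phi'(y)=y^{q-1}\phi_1(y)$ with $\phi_1$ analytic on $[0,1)$. In the analytic case $q\ge1$ denotes the order of vanishing of $\phi-\phi(0)$ at zero. The finiteness hypothesis gives $2q-2p>-1$. By corollary \ref{cor:H2}, $\ta_*\in H^2$.

Extend $E$ to fields outside $\M$ by \eqref{eq:EK}, and extend all scalar products bilinearly to $\CC^3$. Let $\mathcal B$ be a small complex $C^1$-ball about $\ta_*$. On $\mathcal B$ the function $\rho_{\ta}^2/z^2$ is uniformly close to $\rho_{\ta_*}^2/z^2$. If $\ta_*'$ has no zero then the latter is bounded below, so the power $q-1$ is well defined in both cases. For $s,t\in[0,1]$ put
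\[
Y(x):=\phi'(\rho_{\ta}^2(x,z))\big(\ta(x+sz)-\ta(x+tz)\big).
\]
A change of variables in $x$ shows that the $L^2$ gradient of the extended $E_K$ is
\[
\mathcal F(\ta)=\frac12\int_0^\pi\!\!\int_0^1\!\!\int_0^1\big[Y(\cdot-sz)-Y(\cdot-tz)\big]\rd s\rd t\,\frac{\mathrm dz}{z^{2p}} ,
\]
once we check that this integral converges. Let $\ta$ range over an $H^2$-bounded subset of $\mathcal B$. Then $\|\ta(\cdot+sz)-\ta(\cdot+tz)\|_{H^1}\le Cz$. As $H^1(\T)$ is an algebra, $\|\rho_{\ta}^2/z^2\|_{H^1}\le C$ and $\|Y\|_{H^1}\le Cz^{2q-1}$. The bracket therefore has $L^2$ norm at most $Cz^{2q}$, and the part $z\le z_0$ of the integral is uniformly $O(z_0^{2q-2p+1})$ in $L^2$. The same bound holds for the corresponding part of $E_K$, up to an additive constant. The part $z\ge z_0$ is a bounded holomorphic map from $\mathcal B\subset C^1$ to $L^2$.

This has three consequences. As a uniform limit of holomorphic maps, $\mathcal F$ is analytic from a neighborhood of $\ta_*$ in $H^2$ to $L^2$, and $E$ is analytic there. The derivative $D\mathcal F(\ta_*)$ is compact, by Cauchy's estimates and the compactness of $H^2\subset C^1$. Lastly, $\mathcal F(\ta_n)\to\mathcal F(\ta_*)$ if $\ta_n\to\ta_*$ in $C^1$ and $\ta_n$ is bounded in $H^2$.

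For $\ta\in\M\cap H^2\cap\mathcal B$, formula \eqref{eq:proj} gives
\begin{equation}\label{eq:strong}
\nabla E(\ta)=\Pi_{\ta}\big(-\ta''+\mathcal F(\ta)-\lambda_{\ta}\big)=-\ta''-|\ta'|^2\ta+\Pi_{\ta}\big(\mathcal F(\ta)-\lambda_{\ta}\big),
\end{equation}
where $\lambda_{\ta}:=A_{\ta}^{-1}\int(\Pi_{\ta}\mathcal F(\ta)-|\ta'|^2\ta)\rd x$. The sequence in (a) is bounded in $H^2$ by corollary \ref{cor:H2}, so it converges in $C^1$. Then \eqref{eq:strong} shows that $\ta_n''\to\ta_*''$, which proves (a).

For (b), let $V_0$ and $W_0$ be the spaces of $H^2$ and $L^2$ fields that are pointwise orthogonal to $\ta_*$. Near $(0,\lambda_{\ta_*})\in V_0\times\R^3$ define
\[
\mathcal L(\psi,\lambda):=E(\ta)-\int\langle\lambda,\ta\rangle\rd x,\qquad\ta:=\frac{\ta_*+\psi}{|\ta_*+\psi|} .
\]
Its gradient in $W_0\times\R^3$ is
\[
\Big(|\ta_*+\psi|^{-1}\,\Pi_{\ta_*}\Pi_{\ta}\big(-\ta''+\mathcal F(\ta)-\lambda\big),\ -\int\ta\rd x\Big).
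\]
This map is analytic and vanishes at $(0,\lambda_{\ta_*})$. Its derivative there differs by a compact operator from
\[
(\psi,\lambda)\mapsto(\psi-\Pi_{\ta_*}\psi'',\lambda).
\]
The latter is an isomorphism. Indeed, the Lax--Milgram lemma gives a unique weak solution $\psi\in H^1\cap W_0$ of $\psi-\Pi_{\ta_*}\psi''=f$ for each $f\in W_0$. Testing with $\Pi_{\ta_*}\chi$, and using $\langle\psi',\ta_*\rangle=-\langle\psi,\ta_*'\rangle\in H^1$, shows that $\psi\in H^2$. So lemma \ref{lem:LS} applies to $\mathcal L$.

If $\ta\in\M$ is near $\ta_*$ in $H^2$, take $\psi=\ta/\langle\ta,\ta_*\rangle-\ta_*$ and $\lambda=\lambda_{\ta}$. This point is near $(0,\lambda_{\ta_*})$, and there $\mathcal L=E(\ta)$ and $\|\nabla\mathcal L\|\le\|\nabla E(\ta)\|$ by \eqref{eq:strong}. This proves (b).
\end{proof}

\end{document}
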